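\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}

\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Brown--Erd\H{o}s--S\'os asymptotics\\ at integer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f^{(r)}(n;s,k)$ be the largest size of an $r$-uniform hypergraph on $n$ vertices in which any $k$ edges cover more than $s$ vertices. For $r>t\ge2$, Chao, Huang, and Liu recently found the limit of $n^{-t}f^{(r)}(n;(r-t)k+t,k)$ when $k$ is odd, and when $k$ is even and $r\ge4$. We give a short proof of their theorem in its full range. Both upper bounds follow from one lemma about edge-disjoint subgraphs. For even $k$ these subgraphs are chosen greedily, which removes the analysis of overlapping configurations from the original proof. The lower bound for odd $k$ comes from a gluing step that doubles a girth parameter.
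\end{abstract}

\section{Introduction}

How dense can an $r$-uniform hypergraph be if no $k$ of its edges fit inside a set of $s$ vertices? Call such an $r$-graph \emph{$(s,k)$-free}, and let $f^{(r)}(n;s,k)$ be the largest number of edges it can have on $n$ vertices. The study of this function goes back to Brown, Erd\H{o}s, and S\'os~\cite{BES}. Its order of magnitude is unknown in general, and even the case $(r,s,k)=(3,6,3)$ leads to the theorem of Ruzsa and Szemer\'edi~\cite{RS}.

For $s=(r-t)k+t$ with an integer $2\le t<r$, however, the bounds in~\cite{BES} show that the order is $n^t$. One then asks for the limit
\[
 \pi(r,t,k):=\lim_{n\to\infty}n^{-t}f^{(r)}\bigl(n;(r-t)k+t,k\bigr).
\]
For $t=2$, its existence is due to Delcourt and Postle~\cite{DPlimit} when $r=3$ and to Shangguan~\cite{Sh} when $r\ge4$. Its value for $k=2$ follows from R\"odl's packing theorem~\cite{Rodl}. Glock~\cite{Glock} found $\pi(3,2,3)$, and Glock, Joos, Kim, K\"uhn, Lichev, and Pikhurko~\cite{GJKKLP} settled $k=3$ and $k=4$ for all $r$ and $t$. Further small values of $k$ were treated for $t=2$ in~\cite{BPSWZ,GKLPS,PS}, and even $k$ with $r$ large in terms of $k$ in~\cite{LS,WZ}. Chao, Huang, and Liu then obtained the following general answer.

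\begin{theorem}[Chao, Huang, and Liu~\cite{CHL}]\label{thm:main}
Let $r>t\ge2$ and $k\ge2$ be integers. Then
\[
 \pi(r,t,k)=
 \begin{cases}
 \dfrac{2}{t!\bigl(2\binom rt-1\bigr)} & \text{for odd $k$},\\[3ex]
 \dfrac{1}{t!\binom rt} & \text{for even $k$, provided that $r\ge4$}.
 \end{cases}
\]
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. The only result that we use without proof is the packing theorem of~\cite{GJKKLP}, stated below as Theorem~\ref{thm:packing}, on which~\cite{CHL} also relies.

\subsection{Proof strategy}

Call a subgraph with $\ell\ge1$ edges \emph{tight} if it has at most $(r-t)\ell+t$ vertices, so that the forbidden configurations are the tight subgraphs with $k$ edges. We keep the overall plan of~\cite{CHL} and change its two long arguments, the lower bound for odd $k$ and the upper bound for even $k$.

\paragraph{Lower bounds: glue along every unreserved set.}
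The packing theorem asks for one finite $r$-graph, called a seed, together with a small family of reserved $t$-sets that includes every $t$-set spanned by a small tight subgraph. Chao, Huang, and Liu start from a \emph{diamond}, that is, two edges with exactly $t$ common vertices. They improve it repeatedly by taking many random copies that share the $t$-sets which have to be reserved next. The copies are selected with the help of sparse random $t$-graphs. We use both of these ideas.

In~\cite{CHL}, each round shares only those sets that lie in tight subgraphs of the next critical size, and four kinds of conflict are removed, two of which depend on the edges of the seed. We share \emph{all} unreserved sets at once. The random step then becomes a statement about copies of a set with some marked $t$-subsets, in which neither edges nor parity appear (Lemma~\ref{lem:glue}). One inequality shows that a small tight subgraph meeting several copies spans an unreserved set in each of them. This preserves parity and doubles the girth of the seed.

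\paragraph{Upper bounds: choose disjoint pieces first.}
After deleting a few edges, we let certain subgraphs claim $t$-sets and show that the incidence graph of the claims is a forest. This scheme is from~\cite{CHL}, and the language of claims is from~\cite{GKLPS}.

\medskip
\noindent\emph{Odd $k$.} Here the subgraphs and the final count are those of~\cite{CHL}. We obtain the forest property from a lemma that serves both parities (Lemma~\ref{lem:forest}).

\medskip
\noindent\emph{Even $k$.} The proof in~\cite{CHL} grows a subgraph from every diamond until it finds two $t$-sets that lie in no edge. These subgraphs may share edges, and most of that proof is spent on their overlaps. We instead remove, greedily, largest subgraphs of even size that can be built one edge at a time, with each new edge using $t$ old vertices. The pieces are edge-disjoint by construction. A piece with $2p$ edges claims the $t$-sets spanned by its first $p+1$ edges, with at most one exception. For $r\ge4$, this is already more than $\binom rt$ sets per edge.

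\medskip
\noindent\textbf{Notation.} We fix $r>t\ge2$ and $k\ge2$, and write $d=r-t$ and $C=\binom rt$. An $r$-graph $F$ is identified with its set of edges. We write $V(F)$ for the union of these edges and $\partial F$ for the family of their $t$-subsets. For nonempty $F$, put
\[
 \sigma(F)=|V(F)|-d|F|-t .
\]
Thus $F$ is tight exactly when $\sigma(F)\le0$, and a single edge has $\sigma=0$. If $F$ and $F'$ are nonempty and edge-disjoint, then
\begin{equation}\label{eq:union}
 \sigma(F\cup F')=\sigma(F)+\sigma(F')+t-|V(F)\cap V(F')| .
\end{equation}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:upper} contains the two upper bounds and Section~\ref{sec:lower} the two lower bounds. Section~\ref{sec:conclusion} comments on the case that the theorem leaves out.

\section{The upper bound}\label{sec:upper}

The first step is the cleanup of~\cite[Theorem~2.3]{CHL}, which has precursors in~\cite{GJKKLP,LS}. We include its short proof.

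\begin{definition}[Block]
For $b\ge1$, let $k_b$ be the least positive integer congruent to $k$ modulo $b$. An $r$-graph $B$ with $b$ edges is a \emph{block} if $\sigma(B)<0$ and $B$ has a tight subgraph with $k_b$ edges. An $r$-graph is \emph{clean} if it contains no block.
\end{definition}

Note that $k_b\le b$, and that $k_b=k$ when $b\ge k$.

\begin{lemma}\label{lem:clean}
Every $(dk+t,k)$-free $r$-graph on $n$ vertices can be made clean by deleting at most $k^3\binom n{t-1}$ edges.
\end{lemma}

\begin{proof}
By freeness, every block has fewer than $k$ edges. Take a maximal family of edge-disjoint blocks. In each member $B$, fix a tight subgraph $B'$ with $k_{|B|}$ edges and a $(t-1)$-subset of $V(B')$, called the root of $B$.

Suppose that $k$ members have the same size $b$ and the same root. Write $k=ab+k_b$, where $0\le a<k$. Start with the subgraph $B'$ of one of these members and add $a$ of the others in full. By~\eqref{eq:union}, each addition changes $\sigma$ by at most $-1+t-(t-1)=0$. We obtain a tight subgraph with $k$ edges, a contradiction. So the family has at most $k^2\binom n{t-1}$ members, and deleting their edges destroys all blocks.
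\end{proof}

It therefore suffices to bound the size of a clean $r$-graph. We do so by dividing it into pieces of the following kind.

\begin{definition}[Stack and depth]
A \emph{stacking} of a nonempty $r$-graph $P$ is an ordering $e_1,\dots,e_b$ of its edges such that
\begin{equation}\label{eq:stack}
 |e_i\cap(e_1\cup\dots\cup e_{i-1})|\ge t\qquad\text{for }2\le i\le b.
\end{equation}
We call $P$ a \emph{stack} if it has a stacking. The \emph{depth} of a $t$-set $T\subseteq V(P)$ in $P$ is the least $h$ such that $T\subseteq e_1\cup\dots\cup e_h$ for some stacking of $P$.
\end{definition}

\begin{fact}\label{fact:stack}
Every nonempty initial segment of a stacking is tight. For a stack in a clean $r$-graph, equality holds in~\eqref{eq:stack} for every $i$.
\end{fact}

\begin{proof}
The first statement follows from~\eqref{eq:union}. A strict inequality in~\eqref{eq:stack} would give $\sigma(P)<0$, and the first $k_b$ edges would then show that $P$ is a block.
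\end{proof}

In particular, if $T$ has depth $h$ in $P$, then we can \emph{trim} any number of edges from $0$ to $|P|-h$ off $P$ and keep a tight subgraph whose vertex set contains $T$. The next lemma uses this to show that sets of small depth cannot be shared too often.

\begin{lemma}\label{lem:forest}
Let $\cP$ be a family of edge-disjoint stacks in a clean $r$-graph. For each $P\in\cP$, let $\cT_P$ be a family of $t$-subsets of $V(P)$ of depth at most $|P|/2+1$ in $P$. Assume one of the following.
\begin{enumerate}[(a)]
\item The number $k$ is even, and so is $|P|$ for every $P\in\cP$.
\item For every $P\in\cP$, at most one member of $\cT_P$ has depth equal to $|P|/2+1$.
\end{enumerate}
Then
\[
 \Bigl|\bigcup_{P\in\cP}\cT_P\Bigr|\ge\sum_{P\in\cP}\bigl(|\cT_P|-1\bigr).
\]
\end{lemma}

\begin{proof}
Consider the bipartite graph between $\cP$ and $\bigcup_P\cT_P$ in which $P$ is joined to the members of $\cT_P$. The desired inequality says that this graph has no more edges than vertices, so it is enough to show that it is a forest.

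Suppose that $P_1,T_1,P_2,T_2,\dots,P_z,T_z$ is a cycle, where $z\ge2$. Put $b_i=|P_i|$ and $B=P_1\cup\dots\cup P_z$. We choose the starting point so that $b_1$ is the largest of the $b_i$. In case~(b), we also choose the direction so that $T_1$ has depth less than $b_1/2+1$ in $P_1$. Each $P_i$ with $i\ge2$ shares $T_{i-1}$ with the preceding stacks, and $P_z$ shares $T_{z-1}\cup T_z$, which has more than $t$ vertices. Hence $\sigma(B)<0$ by~\eqref{eq:union}. We will find a tight subgraph of $B$ with $\gamma:=k_{|B|}$ edges. This makes $B$ a block, which is a contradiction.

If $\gamma\le b_1$, take an initial segment of $P_1$. Otherwise, since $\gamma\le|B|$, there is $j\ge2$ with
\[
 b_1+\dots+b_j=\gamma+x\qquad\text{and}\qquad0\le x\le b_j-1.
\]
Let $h$ be the depth of $T_1$ in $P_1$, and let $h'$ be the depth of $T_{j-1}$ in $P_j$. Then
\[
 (b_1-h)+(b_j-h')\ge\Bigl(\frac{b_1}2-1\Bigr)+\Bigl(\frac{b_j}2-1\Bigr)\ge b_j-2.
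\]
In case~(a), $\gamma$ and all the $b_i$ are even, so $x$ is even and $x\le b_j-2$. In case~(b), the first inequality is strict, so the left-hand side is at least $b_j-1$. In both cases we can trim a total of $x$ edges off $P_1$ and $P_j$ while keeping $T_1$ and $T_{j-1}$, respectively. After this trimming, $P_1,\dots,P_j$ are still tight and consecutive ones still share $t$ vertices. Their union has $\gamma$ edges, and it is tight by~\eqref{eq:union}.
\end{proof}

\subsection{The upper bound for odd $k$}

Together with Lemma~\ref{lem:clean}, the following bound gives what we need. It is valid for every $k$.

\begin{theorem}\label{thm:upper-odd}
Every clean $r$-graph $H$ on $n$ vertices satisfies $(2C-1)|H|\le2\binom nt$.
\end{theorem}

\begin{proof}
Call two edges adjacent if they have at least $t$ common vertices, and let $\cP$ be the family of components of $H$ under this adjacency. A component $P$ can be ordered as $e_1,\dots,e_b$ so that each $e_i$ with $i\ge2$ is adjacent to an earlier edge $e_i'$. Such an ordering is a stacking, and it can be started from any edge or any adjacent pair of $P$.

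Fix one such ordering. By Fact~\ref{fact:stack}, the vertices of $e_i$ that occur in earlier edges are exactly the $t$ vertices of $e_i\cap e_i'$. Call the other vertices of $e_i$ new. As $t\ge2$, we can choose a $t$-set $T_i\subseteq e_i\cup e_i'$ that lies in neither $e_i$ nor $e_i'$. Put $\cT_P=\partial P\cup\{T_2,\dots,T_b\}$. At step $i\ge2$, the set $T_i$ and the $C-1$ subsets of $e_i$ of size $t$ other than $e_i\cap e_i'$ all contain a new vertex, so none of them has appeared before. Hence
\[
 |\partial P|=(C-1)|P|+1\qquad\text{and}\qquad|\cT_P|=C|P|.
\]
The members of $\partial P$ have depth $1$, and the sets $T_i$ have depth at most $2$. So all depths are at most $b/2+1$, with equality possible only for the set $T_2$ when $b=2$. Lemma~\ref{lem:forest}(b) now gives
\[
 C|H|-|\cP|\le\binom nt.
\]
Since the families $\partial P$ are pairwise disjoint, we also have $(C-1)|H|+|\cP|\le\binom nt$. The theorem is the sum of these two inequalities.
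\end{proof}

\subsection{The upper bound for even $k$}

Again by Lemma~\ref{lem:clean}, it is enough to prove the following.

\begin{theorem}\label{thm:upper-even}
If $k$ is even and $r\ge4$, then every clean $r$-graph $H$ on $n$ vertices satisfies $C|H|\le\binom nt$.
\end{theorem}

The assumption on $r$ enters through an elementary inequality, whose case $p=1$ also appears in~\cite{LS}.

\begin{fact}\label{fact:binomial}
If $r\ge4$, then $\binom{(p+1)d+t}{t}\ge2pC+2$ for every integer $p\ge1$.
\end{fact}

\begin{proof}
We have
\[
 \frac1C\binom{(p+1)d+t}{t}=\prod_{i=1}^t\Bigl(1+\frac{pd}{d+i}\Bigr)
 \ge\Bigl(1+\frac p2\Bigr)\Bigl(1+\frac{2p}3\Bigr)
 =2p+\frac12+\frac{(p-1)(2p-3)}6 .
\]
For $d\ge2$, the inequality follows from the first two factors. For $d=1$ we have $t\ge3$, and it follows from the first three factors because $(1+\frac p3)(1+\frac p4)\ge1+\frac{2p}3$. To finish, note that $(p-1)(2p-3)\ge0$ for integers $p$, and that $C\ge r\ge4$.
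\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper-even}]
As long as the remaining edges of $H$ contain a stack of even size, remove a largest such stack. Let $\cP$ be the family of removed stacks and $L$ the set of edges left at the end. Any two edges of $L$ have fewer than $t$ common vertices, so $|\partial L|=C|L|$.

Let $P\in\cP$ have the stacking $e_1,\dots,e_{2p}$. At most one edge of $L$ has $t$ or more vertices in $V(P)$, since appending two such edges to $P$ would give a larger stack of even size. If there is such an edge, then appending it gives a stack, so it has exactly $t$ vertices in $V(P)$ by Fact~\ref{fact:stack}. Thus at most one $t$-subset of $V(P)$ belongs to $\partial L$. Define
\[
 \cT_P=\binom{e_1\cup\dots\cup e_{p+1}}{t}\setminus\partial L .
\]
These sets have depth at most $p+1$. The union $e_1\cup\dots\cup e_{p+1}$ has $(p+1)d+t$ vertices by Fact~\ref{fact:stack}, so $|\cT_P|\ge C|P|+1$ by Fact~\ref{fact:binomial}. Lemma~\ref{lem:forest}(a) yields
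\[
 \binom nt\ge|\partial L|+\Bigl|\bigcup_{P\in\cP}\cT_P\Bigr|\ge C|L|+\sum_{P\in\cP}C|P|=C|H|.\qedhere
\]
\end{proof}

\section{The lower bound}\label{sec:lower}

We use the following theorem of Glock, Joos, Kim, K\"uhn, Lichev, and Pikhurko, restated in our notation. It is an application of conflict-free hypergraph matchings~\cite{DPmatch,GJKKL}.

\begin{theorem}[{\cite[Theorem~3.1]{GJKKLP}}]\label{thm:packing}
Let $F$ be a nonempty $(dk+t,k)$-free $r$-graph, and let $\partial F\subseteq J\subseteq\binom{V(F)}t$. Suppose that $\sigma(S)\ge0$ for every nonempty $S\subseteq F$ with $|S|<k$, and that $\binom{V(S)}t\subseteq J$ for every tight $S\subseteq F$ with $|S|\le k/2$. Then
\[
 \liminf_{n\to\infty}n^{-t}f^{(r)}(n;dk+t,k)\ge\frac{|F|}{t!\,|J|}.
\]
\end{theorem}

A single edge $F$ with $J=\partial F$ gives the known bound $1/(t!\,C)$, which is the lower bound in Theorem~\ref{thm:main} for even $k$.

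\subsection{The lower bound for odd $k$}

The remaining part of Theorem~\ref{thm:main} is the following.

\begin{theorem}\label{thm:lower-odd}
If $k\ge3$ is odd, then $\displaystyle\liminf_{n\to\infty}n^{-t}f^{(r)}(n;dk+t,k)\ge\frac2{t!\,(2C-1)}$.
\end{theorem}

We work with a variant of the friendly seeds of~\cite{CHL}.

\begin{definition}[$g$-seed]
Let $F$ be a nonempty $r$-graph and let $\partial F\subseteq J\subseteq\binom{V(F)}t$. The pair $(F,J)$ is a \emph{$g$-seed} if every tight $S\subseteq F$ with $|S|\le k$ has the following properties.
\begin{enumerate}[(S1),leftmargin=3.5em]
\item We have $\sigma(S)=0$, and $|S|$ is either $1$ or even.
\item If $V(S)$ contains a $t$-set outside $J$, then $|S|\ge g$.
\end{enumerate}
\end{definition}

\begin{lemma}[Doubling]\label{lem:double}
For every $g$-seed $(F,J)$ and every $\eps>0$, there is a $2g$-seed $(F^+,J^+)$ with $|J^+|/|F^+|\le|J|/|F|+\eps$.
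\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower-odd} assuming Lemma~\ref{lem:double}]
If $D$ is a diamond, then $(D,\partial D)$ is a $2$-seed with $|\partial D|/|D|=C-\frac12$. Applying Lemma~\ref{lem:double} $\lfloor\log_2k\rfloor$ times, we obtain a $g$-seed $(F,J)$ with $g>k$ and $|J|/|F|\le C-\frac12+k\eps$. As $k\ge3$ is odd, (S1) shows that $F$ is $(dk+t,k)$-free. The other hypotheses of Theorem~\ref{thm:packing} are immediate from (S1) and (S2). Apply that theorem and let $\eps\to0$.
\end{proof}

The new seed will be a union of copies of the old one, and we now describe how to place them. Let $V$ be a set of size $s>t$ and let $R\subseteq\binom Vt$. A \emph{copy} is an injection $\phi\colon V\to\mathbb N$, and its \emph{marked sets} are the sets $\phi(T)$ with $T\in R$. Join two copies if they have a common marked set. Connectedness and components of a family of copies refer to this graph. For a nonempty finite family $\Phi$ of copies, put
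\[
 \tau(\Phi)=\Bigl|\bigcup_{\phi\in\Phi}\phi(V)\Bigr|-(s-t)|\Phi|-t .
\]

\begin{lemma}[Gluing]\label{lem:glue}
For all such $V$ and $R$ and every $\eps>0$, there is a nonempty finite family $\cM$ of copies with the following properties.
\begin{enumerate}[(i)]
\item The members of $\cM$ have at most $\eps|\cM|$ distinct marked sets in total.
\item Every nonempty $\Phi\subseteq\cM$ with $|\Phi|\le k$ satisfies $\tau(\Phi)\ge0$, with equality only if $\Phi$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:double} assuming Lemma~\ref{lem:glue}]
Apply Lemma~\ref{lem:glue} with $V=V(F)$ and $R=\binom Vt\setminus J$, and set
\[
 F^+=\bigcup_{\phi\in\cM}\phi(F),\qquad J^+=\bigcup_{\phi\in\cM}\binom{\phi(V)}t .
\]
Clearly $\partial F^+\subseteq J^+\subseteq\binom{V(F^+)}t$. By~(ii), the images of two members of $\cM$ share at most $t<r$ vertices. So the $r$-graphs $\phi(F)$ are edge-disjoint and $|F^+|=|\cM||F|$. By~(i), we have $|J^+|\le|\cM|(|J|+\eps)$. This proves the bound on the ratio.

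Let $S\subseteq F^+$ be tight with $|S|\le k$. Let $\Phi=\{\phi_1,\dots,\phi_q\}$ consist of the members of $\cM$ for which $S_i:=S\cap\phi_i(F)$ is nonempty, so that $q\le k$. If $q=1$, then $S$ inherits (S1) from $F$, and all $t$-subsets of $V(S)$ lie in $J^+$. So assume that $q\ge2$. Put $W_i=\phi_i(V)\setminus V(S_i)$, and note that $|W_i|=s-t-d|S_i|-\sigma(S_i)$. The sets $V(S),W_1,\dots,W_q$ cover $\bigcup_i\phi_i(V)$. Hence
\[
 0\le\tau(\Phi)\le|V(S)|+\sum_{i=1}^q|W_i|-(s-t)q-t=\sigma(S)-\sum_{i=1}^q\sigma(S_i)\le0,
\]
where the last step uses $\sigma(S)\le0$ and, by (S1) for $F$, $\sigma(S_i)\ge0$. Equality must hold throughout. Thus $\sigma(S)=0$, every $S_i$ is tight, $\Phi$ is connected, and the sets $V(S),W_1,\dots,W_q$ are pairwise disjoint.

By connectedness, each $\phi_i$ has a marked set in common with some other $\phi_j$. This set lies in $\phi_j(V)\subseteq V(S)\cup W_j$, so it avoids $W_i$ and is contained in $V(S_i)$. The tight subgraph $\phi_i^{-1}(S_i)$ of $F$ therefore spans a $t$-set outside $J$. It is not a single edge, because $\partial F\subseteq J$. So $|S_i|$ is even by (S1) and at least $g$ by (S2). Summing over $i$, we see that $|S|$ is even and at least $2g$, as required.
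\end{proof}

The gluing lemma is an application of the deletion method.

\begin{proof}[Proof of Lemma~\ref{lem:glue}]
Put $m=|R|$. A connected family $\Phi$ of $q$ copies can be ordered so that each copy after the first shares a marked set with an earlier one. The image of each such copy has at least $t$ old vertices, so $\tau(\Phi)\le0$. If $\tau(\Phi)=0$, then each has exactly $t$ old vertices, and its other $m-1$ marked sets are new. In that case $\Phi$ has exactly $(m-1)q+1$ marked sets.

Call a family $\Phi$ of $q$ copies, where $1\le q\le k$, \emph{bad} if either
\begin{enumerate}[(A)]
\item $\tau(\Phi)<0$, or
\item $\tau(\Phi)=0$, the family $\Phi$ is disconnected, and each of its components has $\tau=0$.
\end{enumerate}
Any $\cM$ without bad subfamilies satisfies~(ii). Indeed, $\tau\ge0$ on its subfamilies of size at most $k$, so the components of such a subfamily all have $\tau=0$, and (B) excludes the disconnected ones with $\tau=0$. Moreover, different components have no marked set in common, so a family of type~(B) has at least $(m-1)q+2$ marked sets.

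Let $\Lambda=2/\eps$. We fix a small $\delta\in(0,1)$ below and then let $N\to\infty$. Color each $t$-subset of $\{1,\dots,N\}$ red with probability $\delta$, and select each injection $V\to\{1,\dots,N\}$ with probability
\[
 \rho=\Lambda\delta^{1-m}N^{t-s},
\]
all choices being independent. Since $s>t$, we have $\rho\le1$ for large $N$. Keep the selected copies whose marked sets are all red. Let $X$ count the kept copies, $Y$ the bad families of kept copies, and $Z$ the red sets. Then
\[
 \mathbb EX=(1-o(1))N^s\rho\,\delta^m=(1-o(1))\Lambda\delta N^t
 \qquad\text{and}\qquad \mathbb EZ\le\delta N^t .
\]
There are $O(N^v)$ families of at most $k$ copies whose images cover at most $v$ points, where the implied constant depends only on $s$ and $k$. A family of $q$ copies with $u$ marked sets is kept with probability $\rho^q\delta^u$. For each $q\le k$, the expected numbers of kept families of types (A) and (B) are therefore, respectively,
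\[
 O\bigl(N^{(s-t)q+t-1}\rho^q\bigr)=o(N^t)
 \qquad\text{and}\qquad
 O\bigl(N^{(s-t)q+t}\rho^q\delta^{(m-1)q+2}\bigr)=O(\Lambda^q\delta^2N^t).
\]
Thus $\mathbb EY\le(K\delta^2+o(1))N^t$, where $K>0$ depends only on $s$, $k$, and $\eps$. Fix $\delta<1/(K\eps)$. For large $N$,
\[
 \mathbb E\bigl[X-Y-Z/\eps\bigr]\ge\bigl(\delta/\eps-K\delta^2-o(1)\bigr)N^t>0 .
\]
Take an outcome with $X-Y>Z/\eps$, delete one copy from each bad family, and let $\cM$ consist of the kept copies that remain. Then $\cM$ has no bad subfamily and $|\cM|>Z/\eps\ge0$. All its marked sets are red, so (i) holds as well.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:conclusion}

The hypothesis $r\ge4$ was used only in Fact~\ref{fact:binomial}. For $(r,t)=(3,2)$, that inequality fails already at $p=1$: a diamond spans six pairs, while the argument needs eight. The formula itself also fails there, since $\pi(3,2,k)>1/6$ for every even $k\ge4$~\cite[Theorem~1.2]{CHL}. The exact value is known for $k=4$ and $k=6$~\cite{GJKKLP,GKLPS}, and the best bounds that we know for the next case are $3/16\le\pi(3,2,8)\le5053/26544$~\cite{PS,BPSWZ}. The proof above does not address the question left open in~\cite{CHL}.

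\begin{ques}[\cite{CHL}]
What is the value of $\pi(3,2,k)$ for even $k\ge8$?
\end{ques}

\end{document}
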